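\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\can}{\mathrm{can}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\wh}{\widehat}

\title{Chain-center duality: short proofs and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chain group $C(G)$ is the universal grading group of the unitary dual of a locally compact group $G$. We give short proofs of Chirvasitu's results identifying it with the Pontryagin dual of the center when $G$ is a connected semisimple Lie group, a connected nilpotent group or a countable icc group. They use neither the orbit method nor any decomposition of tensor products of principal series.

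The same conclusion was asserted for groups with a cocompact abelian normal subgroup, but there it can fail. We compute $C(G)$ for every such group, and find that the duality holds exactly when $C(G)$ is Hausdorff.
\end{abstract}

\tableofcontents

\section*{Introduction}

M\"uger \cite{mug}, confirming a conjecture of Baumg\"artel and Lled\'o \cite{bl}, showed that the fusion rules of a compact group determine its center. Chirvasitu \cite{chi} carried the problem over to locally compact groups, with weak containment `$\preceq$' taking over the role of containment.

\begin{definition}
The {\it chain group} $C(G)$ of a locally compact group $G$ is presented by symbols $[\pi]$, indexed by the unitary dual $\wh G$, and relations
\[
[\tau]=[\pi][\pi']\quad\text{if }\tau\preceq\pi\otimes\pi',\qquad [\pi^*]=[\pi]^{-1}.
\]
The map $\wh G\to C(G)$ is onto, and $C(G)$ carries the quotient of the Fell topology. Sending $[\pi]$ to the central character $\chi_\pi$ defines a morphism
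\[
\can:C(G)\to\wh{Z(G)},
\]
and $G$ is {\it cc-dual} if this is an isomorphism of topological groups.
\end{definition}

The main theorem of \cite{chi} asserts cc-duality for four classes of groups. Our aim is a simpler proof. For three of the classes we prove the assertion in full. For the remaining one, the {\it compact-by-abelian} groups (those having a closed abelian normal subgroup with compact quotient), {\it the assertion is false as stated}: Example \ref{ex:heis} is a counterexample, and so also answers in the negative the question, raised in \cite{chi}, of whether cc-duality always holds. Item (a) below is the sharp replacement.

\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}[(a)]
\item If $G$ is compact-by-abelian, then $\can$ identifies $\wh{Z(G)}$ with the largest Hausdorff quotient of $C(G)$. Thus $G$ is cc-dual if and only if $C(G)$ is Hausdorff (Theorem \ref{th:ab}, which computes $C(G)$).
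\item Connected nilpotent locally compact groups are cc-dual (Theorem \ref{th:nil}).
\item Countable discrete groups with all non-trivial conjugacy classes infinite are cc-dual (Theorem \ref{th:icc}).
\item Connected semisimple Lie groups are cc-dual (Theorem \ref{th:ss}).
\end{enumerate}
\end{theorem}

Here is how the arguments compare with those of \cite{chi}.
\begin{itemize}
\item The earlier proof of (d) uses Martin's theorems on tensor products of principal series \cite{mart}, their generic irreducibility and finite length, the orbit method and the structure of the reduced dual. It then compares three chain groups. We reduce instead to representations with a vector fixed by a compact subgroup, and dispose of these by a limit of matrix coefficients. Only the structure theory of semisimple groups is quoted.
\item The earlier proof of (b) expresses $\wh G$, $C(G)$ and $\wh{Z(G)}$ as colimits over Lie quotients, and then applies the orbit method. Ours is an induction on the nilpotency class, driven by one commutation relation.
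\item In (a), pointwise multiplication of functions replaces Mackey's analysis of little groups.
\item The argument for (c) was already short, and we keep it.
\end{itemize}
Other borrowed ideas are credited where they occur.

\section{Preliminaries}

Representations are unitary, and `$\le$' denotes containment. The {\it support} $\supp\sigma\subseteq\wh G$ consists of the irreducibles weakly contained in $\sigma$. For abelian $G$ it is the support of the spectral measure. We use the following standard facts freely; see \cite[Appendices C, E, F]{bdv}.
\begin{itemize}
\item Every $\sigma$ is weakly equivalent to the direct sum of the members of its support. A set $F\subseteq\wh G$ is closed precisely when it is the support of $\bigoplus_{\pi\in F}\pi$.
\item Direct sums, tensor products, restriction and induction preserve weak containment.
\item $\rho\otimes\Ind_H^G\sigma\cong\Ind_H^G(\rho|_H\otimes\sigma)$.
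\item A representation with cyclic vector $v$ is weakly contained in $\sigma$ as soon as $g\mapsto\langle gv,v\rangle$ is a limit, uniformly on compact sets, of diagonal coefficients of $\sigma$.
\item Irreducible representations separate the points of $G$ (Gelfand--Raikov).
\end{itemize}

For a compact group $M$, an irreducible is weakly contained in a representation only if it is contained in it. Hence, for a compact subgroup $M\le G$, $\xi\in\wh M$ and any representation $\sigma$ of $G$,
\begin{equation}\label{eq:type}
\xi\le\sigma|_M\quad\Longrightarrow\quad\xi\le\tau|_M\text{ for some }\tau\in\supp\sigma.
\end{equation}
Also, if a non-empty set $S\subseteq\wh M$ is stable under contragredients and under taking summands of tensor products, then
\begin{equation}\label{eq:galois}
S=\wh{M/L},\qquad\text{where }L:=\bigcap_{\xi\in S}\ker\xi.
\end{equation}
Indeed, the coefficients of $S$ span a dense space of continuous functions on $M/L$ by Stone--Weierstrass, so Schur orthogonality leaves no room for other irreducibles.

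\section{Chain groups and central characters}

\subsection{Reduction to neutral representations}

Call $\pi\in\wh G$ {\it neutral} if $[\pi]=1$. The trivial representation is neutral, as is every member of $\supp(\pi\otimes\pi^*)$ for any $\pi\in\wh G$. For a closed normal subgroup $H$, the inclusion $\wh{G/H}\subseteq\wh G$ induces a morphism $C(G/H)\to C(G)$.

One lemma settles all questions of topology. Let $N\trianglelefteq G$ be closed and abelian. Then $G$ acts on $\wh N$ by $(g\chi)(n)=\chi(g^{-1}ng)$, and we write
\[
D:=\text{the subgroup of $\wh N$ generated by all }\chi^{-1}\cdot g\chi.
\]
No closure is taken here.

\begin{lemma}\label{le:top}
Suppose $N$ is central or cocompact. For $\pi\in\wh G$ the support of $\pi|_N$ is a single orbit $O_\pi$, and $[\pi]\mapsto(O_\pi\bmod D)$ is a surjective morphism
\[
\can_N:C(G)\to\wh N/D
\]
which is a quotient map of topological spaces.
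\end{lemma}
\begin{proof}
The action on $\wh N$ factors through a compact group, so orbits are compact and distinct orbits have disjoint invariant open neighborhoods. The spectral projections of two such neighborhoods commute with $\pi$, so one of them vanishes. This gives the orbit $O_\pi$. We have $O_{\pi^*}=O_\pi^{-1}$, and $\tau\preceq\pi\otimes\pi'$ places $O_\tau$ in the compact set $O_\pi O_{\pi'}$, so $\can_N$ is a morphism. It is onto because every $\pi\preceq\Ind_N^G\chi$ has $O_\pi=G\chi$.

It remains to show that an invariant set $S\subseteq\wh N$ is closed if and only if $F:=\{\pi\mid O_\pi\subseteq S\}$ is. If $S$ is closed then so is $F$, since restriction preserves weak containment. If $F$ is closed and $\chi\in\overline S$, then
\[
\Ind_N^G\chi\preceq\bigoplus_{\chi'\in S}\Ind_N^G\chi'\preceq\bigoplus_{\pi\in F}\pi,
\]
so $\supp\Ind_N^G\chi\subseteq F$ and $\chi\in S$.
\end{proof}

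For $N=Z(G)$ we have $D=\{1\}$ and $\can_N=\can$. A bijective quotient map is a homeomorphism, so we recover a criterion from \cite[\S2.1]{chi}.

\begin{corollary}\label{cor:neutral}
$G$ is cc-dual if and only if all irreducibles trivial on $Z(G)$ are neutral.\qed
\end{corollary}

\subsection{Testing on a compact subgroup}

The next result is obtained by running the argument of \cite{mug} inside a compact subgroup. Compare the relative chain groups of \cite[\S4]{chi-rel}, where the ambient group is linearly reductive.

\begin{proposition}\label{pr:test}
Let $M\le G$ be compact. If every $\pi\in\wh G$ with a non-zero $M$-fixed vector is neutral, then $G$ is cc-dual.
\end{proposition}
\begin{proof}
Let $S\subseteq\wh M$ be the set of irreducibles occurring in neutral representations of $G$. By \eqref{eq:type} and \eqref{eq:galois} it has the form $\wh{M/L}$, and contains every $M$-summand of every $\pi\otimes\pi^*$, $\pi\in\wh G$. So each $l\in L$ acts trivially in $\pi\otimes\pi^*$, which means that $\pi(l)$ is scalar. By Gelfand--Raikov, $L\subseteq Z(G)$.

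If now $\rho\in\wh G$ is trivial on $Z(G)$, it is trivial on $L$, and therefore shares an $M$-summand with some neutral $\pi$. Then $\rho\otimes\pi^*$ has a non-zero $M$-fixed vector, and by \eqref{eq:type} so does some $\tau\in\supp(\rho\otimes\pi^*)$. Hence $[\rho]=[\tau][\pi]=1$, and Corollary \ref{cor:neutral} applies.
\end{proof}

The case $M=G$ is M\"uger's theorem.

\section{Three classes of groups}

\subsection{Extensions of compact groups by abelian ones}

We begin with the counterexample, whose verification is independent of the rest of the paper.

\begin{example}\label{ex:heis}
Let $\bZ_3$ be the $3$-adic integers, and give $G=\bZ\times\bZ_3\times\bZ_3$ the Heisenberg multiplication
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
The subgroup $\{b=0\}$ is closed, abelian, normal and cocompact, and the center is $\{a=b=0\}\cong\bZ_3$. Put $x=(1,0,0)$, and let $\mu\subset\bS^1$ be the group of roots of unity of $3$-power order.

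For $\pi\in\wh G$ the character $\chi_\pi$ is trivial on some $3^n\bZ_3$. The commutator of $x^{3^n}$ with $(a,b,c)$ is $(0,0,3^nb)$, so $\pi(x)^{3^n}$ is scalar. The spectrum of $\pi(x)$ is thus finite and lies in one coset $d(\pi)\in\bS^1/\mu$. If $\tau\preceq\pi\otimes\pi'$, restriction to $\langle x\rangle\cong\bZ$ shows that the spectrum of $\tau(x)$ lies in that of $\pi(x)\otimes\pi'(x)$. Consequently $d$ defines a morphism $C(G)\to\bS^1/\mu$.

The character $(a,b,c)\mapsto(-1)^a$ is trivial on the center. It is not neutral, because $-1\notin\mu$. So $G$ is not cc-dual.
\end{example}

In any compact-by-abelian group, Zorn's lemma enlarges the given cocompact subgroup to a maximal abelian normal subgroup $N$, necessarily closed. Fix such an $N$, put $K:=G/N$, and let $D\le\wh N$ be as in Lemma \ref{le:top}.

\begin{theorem}\label{th:ab}
The map $\can_N:C(G)\to\wh N/D$ is an isomorphism of topological groups, and it turns $\can$ into the projection
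\[
\wh N/D\to\wh N/\overline D\cong\wh{Z(G)}.
\]
In particular, $G$ is cc-dual if and only if $D$ is closed.
\end{theorem}

Realize $I(\chi):=\Ind_N^G\chi$ by left translations on functions $f$ on $G$ with $f(xn)=\chi(n)^{-1}f(x)$ and $|f|\in L^2(K)$. Elements of $C_c(G)$ act by integral operators with continuous kernels, on a line bundle over the compact space $K$. This has two consequences.
\begin{itemize}
\item Every non-zero subrepresentation contains a continuous $f$ with $f(1)=1$: convolve, translate and rescale.
\item Every $\pi\in\wh G$ embeds in $I(\chi)$ for each $\chi\in O_\pi$. Indeed, $I(g\chi)\cong I(\chi)$ for all $g$, so
\[
\pi\le\pi\otimes L^2(K)\cong\Ind_N^G(\pi|_N)\preceq I(\chi),
\]
and every irreducible representation of a $C^*$-algebra of compact operators embeds in its identity representation \cite[Theorem 1.4.4]{arv}.
\end{itemize}

\begin{lemma}\label{le:prod}
If $f$ and $f'$ are continuous vectors of $\pi\le I(\chi)$ and $\pi'\le I(\chi')$, then the subrepresentation of $I(\chi\chi')$ generated by $ff'$ is weakly contained in $\pi\otimes\pi'$.
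\end{lemma}
\begin{proof}
Take a continuous $b\ge0$ on $K$ with $\int b^2=1$. Multiplication by $b(x^{-1}y)$ commutes with $I(\chi)\otimes I(\chi')$, so the diagonal coefficient of $b(x^{-1}y)f(x)f'(y)$ is also one of $\pi\otimes\pi'$. That coefficient is
\[
g\mapsto\int_{K\times K}b(x^{-1}y)^2\,f(g^{-1}x)\overline{f(x)}\,f'(g^{-1}y)\overline{f'(y)}\,dx\,dy.
\]
As the support of $b$ shrinks to $1$ it converges, uniformly on compact sets, to the diagonal coefficient of $ff'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ab}]
{\bf Step 1: all of $\wh K$ is neutral in $C(G)$.} The way maximality enters this step comes from \cite[\S3.1]{chi}. By \eqref{eq:galois} the neutral members of $\wh K$ form some $\wh{K/L}$, and $L\subseteq Z(K)$ by Proposition \ref{pr:test} applied to $K$.

Given $\chi\in\wh N$, choose an irreducible $\pi\le I(\chi)$ and a continuous $f$ in it with $f(1)=1$. Apply Lemma \ref{le:prod} to $\pi(n)f$, $n\in N$, and to the vector $\overline f$ of $\pi^*\le I(\chi^{-1})$. Their product is the function
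\[
x\mapsto(x\chi)(n)\,|f(x)|^2
\]
on $K$. It generates a sum of neutral representations, so it is constant on $L$. Taking $n=1$ gives $|f|=1$ on $L$, and then $l\chi=\chi$ for all $l\in L$. Hence $L$ centralizes $N$. A lift of any $l\in L\subseteq Z(K)$ therefore generates, together with $N$, an abelian normal subgroup of $G$. By maximality $L$ is trivial.

\smallskip
{\bf Step 2: inverting $\can_N$.} By Lemma \ref{le:prod} with $f(1)=f'(1)=1$, whenever $\chi\in O_\pi$ and $\chi'\in O_{\pi'}$ there is an irreducible $\tau\preceq\pi\otimes\pi'$ with $\chi\chi'\in O_\tau$. In particular, if $O_\pi=O_\rho$ then $\supp(\pi\otimes\rho^*)$ meets $\wh K$, and $[\pi]=[\rho]$ by Step 1. The rule
\[
\chi\mapsto[\pi]\quad\text{for }\chi\in O_\pi
\]
is thus a well-defined morphism $\wh N\to C(G)$. Being constant on orbits it kills $D$, and it inverts $\can_N$. By Lemma \ref{le:top}, $\can_N$ is a homeomorphism.

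Finally, the annihilator of $D$ in $N$ is $N\cap Z(G)$, which equals $Z(G)$ by maximality. So restriction of characters identifies $\wh N/\overline D$ with $\wh{Z(G)}$, and $\chi|_{Z(G)}=\chi_\pi$ for $\chi\in O_\pi$.
\end{proof}

\begin{remark}
The last step of \cite[proof of Theorem 3.2]{chi} equates $\wh N/D$ with $\wh{Z(G)}$, overlooking the closure. This is harmless when $G$ is compact or abelian. It is also harmless for discrete $G$, where $D$ is a product of finitely many compact subgroups. In Example \ref{ex:heis}, however, $D=\mu\times\{1\}\subset\bS^1\times\wh{\bZ_3}$ is not closed.
\end{remark}

\subsection{Connected nilpotent groups}

\begin{theorem}\label{th:nil}
Every connected nilpotent locally compact group $G$ is cc-dual.
\end{theorem}
\begin{proof}
We induct on the nilpotency class, starting from the trivial group. Put $Q:=G/Z(G)$ and $V:=Z(Q)$. Since $Q$ is cc-dual by induction, there is a morphism
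\[
h:\wh V\cong C(Q)\to C(G),\qquad h(\chi_\tau)=[\tau]\quad\text{for }\tau\in\wh Q,
\]
where $\chi_\tau$ is the central character of $\tau$ as a representation of $Q$. By Corollary \ref{cor:neutral} we must show that $h$ is trivial.

For $\pi\in\wh G$, $g\in G$ and $v\in V$, choose a lift $w\in G$ of $v$ and set
\[
\psi_{\pi,g}(v):=\chi_\pi(wgw^{-1}g^{-1}).
\]
The commutator is central, so for fixed $\pi$ this defines a continuous bicharacter of $V\times Q$.

\smallskip
{\bf Step 1: the $\psi_{\pi,g}$ generate $\wh V$ as an abstract group.} In a connected nilpotent Lie group $\exp$ is onto and $\Ad$ is unipotent, so the center is connected and contains all compact subgroups. Now $G$, being connected, has arbitrarily small compact normal subgroups with Lie quotient \cite[\S4.6]{mz}. Each of them has central image in all of those quotients, and so is central in $G$. It follows that $Q$ is a Lie group, $V$ is connected, and $\wh V\cong\bR^n\times\bZ^m$.

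For fixed $\pi$, the image of the continuous morphism $Q\to\wh V$, $g\mapsto\psi_{\pi,g}$, is a linear subspace of $\bR^n$. The group generated by all of these images is then a linear subspace too, hence closed. Its annihilator in $V$ is trivial by Gelfand--Raikov, so it is all of $\wh V$.

\smallskip
{\bf Step 2: $h$ kills each $\psi=\psi_{\pi,g}$.} Regard $\sigma:=\pi\otimes\pi^*$ as a representation of $Q$, and let $p$ be the spectral measure of $\sigma|_V$. The unitary $U:=\pi(g)\otimes1$ satisfies
\[
\sigma(v)U=\psi(v)\,U\sigma(v),\qquad\text{whence}\qquad p(\psi F)=Up(F)U^*
\]
for Borel sets $F\subseteq\wh V$. For compact $F$, the projection $p(F)$ cuts out a subrepresentation $\sigma_F$, and $\chi_\tau\in F\cap\ker h$ for all $\tau\in\supp\sigma_F$. It is therefore enough to find a compact $E\subseteq\ker h$ with $p(E)\ne0$. For then $p(\psi E)\ne0$, so $\psi E$ meets $\ker h$ and $\psi\in\ker h$.

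Choose $a\in C^*(Q)$ with $\|\sigma(a)\|>1$. The set of $\tau\in\supp\sigma$ with $\|\tau(a)\|\ge1$ is quasi-compact \cite[Proposition 3.3.7]{dix}, so its image $E\subseteq\ker h$ under $\tau\mapsto\chi_\tau$ is compact. For compact $F$ disjoint from $E$ we have $\|\sigma_F(a)\|\le1$. An increasing sequence of such $F$ exhausts $\wh V\setminus E$, so $p(E)=0$ would force $\|\sigma(a)\|\le1$. Hence $p(E)\ne0$.
\end{proof}

The group of Example \ref{ex:heis} is nilpotent, so connectedness cannot be dropped.

\subsection{Discrete icc groups}

The following proof is that of \cite[\S3.3]{chi}, included for completeness.

\begin{theorem}\label{th:icc}
If $G$ is countable and discrete, with all non-trivial conjugacy classes infinite, then $C(G)$ is trivial. In particular, $G$ is cc-dual.
\end{theorem}
\begin{proof}
The regular representation $\lambda$ generates a factor, so $C^*_{red}(G)$ is prime. A separable prime $C^*$-algebra has a faithful irreducible representation \cite[Proposition 4.3.6]{ped}, so some $\pi\in\wh G$ is weakly equivalent to $\lambda$. For any $\rho\in\wh G$ the product $\rho\otimes\lambda$ is a multiple of $\lambda$. Thus $\pi\preceq\rho\otimes\lambda\preceq\rho\otimes\pi$, and $[\rho]=1$.
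\end{proof}

\section{Connected semisimple Lie groups}

\begin{theorem}\label{th:ss}
Every connected semisimple Lie group is cc-dual.
\end{theorem}

The adjoint group $G/Z(G)$ is centerless. By Corollary \ref{cor:neutral} and the morphism $C(G/Z(G))\to C(G)$, we may therefore assume that $G$ itself is centerless. We need the following structure theory (\cite[Chapters VI, VII]{knp}, \cite[Chapter IX, \S1]{helg}).
\begin{itemize}
\item There is an Iwasawa decomposition $G=KAN$ with $K$ compact. Put $M:=Z_K(A)$ and $P:=MAN$. The space $X:=G/P\cong K/M$ has a base point $o$ and a $K$-invariant probability measure $dx$.
\item Let $\overline{\mathfrak n}$ be the sum of the negative restricted root spaces. The map $Y\mapsto\exp(Y)o$ is a diffeomorphism of $\overline{\mathfrak n}$ onto an open subset of $X$ of full measure. In this chart $MA$ acts by $\Ad$.
\item The simple restricted roots form a basis of $Lie(A)^*$.
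\end{itemize}
Fix $H$ in the positive Weyl chamber and put $a_j:=\exp(jH)$. As $j\to\infty$,
\begin{equation}\label{eq:contract}
a_j^{-1}na_j\to1\ \text{ uniformly on compact subsets of }N,\qquad a_jx\to o\ \text{ for almost all }x\in X.
\end{equation}
Regard $\nu\in\wh A$ as a character of $P$ trivial on $MN$, and write $\pi_\nu:=\Ind_P^G\nu$. For a representation $\rho$ of $G$, let $\rho^M$ be the representation of $A$ on its $M$-fixed vectors.

The first lemma contains the main point. The idea of contracting $N$ by $A$ underlies Mautner's phenomenon, and is applied to coadjoint orbits in \cite[Theorem 4.2]{chi}. Applied to vectors, it also keeps track of $M$.

\begin{lemma}\label{le:shift}
If $\chi\in\supp\rho^M$, then $\pi_{\chi\nu}\preceq\rho\otimes\pi_\nu$ for all $\nu\in\wh A$.
\end{lemma}
\begin{proof}
For an $M$-fixed vector $v$, \eqref{eq:contract} gives
\[
\langle\rho(man)\rho(a_j)v,\rho(a_j)v\rangle=\langle\rho(ma\cdot a_j^{-1}na_j)v,v\rangle\longrightarrow\langle\rho(a)v,v\rangle
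\]
uniformly on compact subsets of $P$. So $\rho^M$, pulled back along $P\to A$, is weakly contained in $\rho|_P$, and hence so is $\chi$. Now tensor with $\nu$ and induce to $G$.
\end{proof}

We will need one irreducible $\pi_\nu$. Much more is known, by Bruhat \cite{bru} and Kostant \cite{kos}, but a classical Poisson-kernel argument in the spirit of \cite{helg-dual} gives what is required.

\begin{lemma}\label{le:irr}
There is a $\nu\in\wh A$ such that $\pi_\nu$ is irreducible and $\supp\pi_\nu^M=\wh A$.
\end{lemma}
\begin{proof}
Let $c(g,x)$ be the positive continuous density of the push-forward $g_*dx$ with respect to $dx$. For real $t$, the formula
\[
(\pi(g)f)(x)=c(g,x)^{\frac12+it}f(g^{-1}x),\qquad f\in L^2(X),
\]
realizes $\pi_\nu$ for the character $\nu=c(\cdot,o)^{it}$ of $P$. The $K$-fixed vectors are the constants. If $1$ is cyclic, every self-intertwiner is therefore scalar and $\pi$ is irreducible.

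Let $E\subseteq L^2(X)$ be a $K$-isotypic component. It has a finite basis $f_1,\dots,f_r$ of continuous functions. For $f\in E$ and $k\in K$, \eqref{eq:contract} gives
\[
\int_Xc(ka_j,x)f(x)\,dx=\int_Xf(ka_jx)\,dx\longrightarrow f(ko),
\]
so no non-zero $f\in E$ is orthogonal to all $c(g,\cdot)$. There are thus $g_1,\dots,g_r\in G$ for which the entire function
\[
s\mapsto\det\big(\langle c(g_l,\cdot)^s,f_{l'}\rangle\big)_{l,l'}
\]
is non-zero at $s=1$. There are countably many $E$, so we can choose $t$ such that none of these functions vanishes at $s=\frac12+it$. The closed span of $\pi(G)1$ is $K$-invariant and projects onto every $E$, so it is all of $L^2(X)$. This proves irreducibility.

For the second claim, give $\overline{\mathfrak n}$ an $M$-invariant norm. For a simple root $\alpha$, let $Y_\alpha$ be the component of $Y\in\overline{\mathfrak n}$ in the root space of $-\alpha$. For real numbers $t_\alpha$, the function
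\[
u(\exp(Y)o):=\prod_{\alpha\text{ simple}}\|Y_\alpha\|^{it_\alpha}
\]
is defined almost everywhere on $X$ and has modulus $1$. It satisfies $u(max)=\theta(a)u(x)$ for $m\in M$ and $a\in A$, where $\theta(a)=\exp(-i\sum t_\alpha\alpha(\log a))$. Every $\theta\in\wh A$ arises in this way, and multiplication by $u$ shows that $\pi^M\cong\theta\otimes\pi^M$. The support of $\pi^M$ is thus translation-invariant. It is non-empty because $1$ is $M$-fixed, so it equals $\wh A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ss}]
Take $\pi_\nu$ as in Lemma \ref{le:irr}. Let $\rho\in\wh G$ have a non-zero $M$-fixed vector, and pick $\chi\in\supp\rho^M$. Since also $\chi\in\supp\pi_\nu^M$, Lemma \ref{le:shift} gives
\[
\pi_{\chi\nu}\preceq\rho\otimes\pi_\nu\qquad\text{and}\qquad\pi_{\chi\nu}\preceq\pi_\nu\otimes\pi_\nu.
\]
Any member of $\supp\pi_{\chi\nu}$ then yields $[\rho][\pi_\nu]=[\pi_\nu]^2$, that is, $[\rho]=[\pi_\nu]$. All such $\rho$ thus have the same class. The trivial representation is one of them, so they are all neutral, and Proposition \ref{pr:test} completes the proof.
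\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{arv} W. Arveson, {\it An invitation to $C^*$-algebras}, Graduate Texts in Mathematics 39, Springer, 1976.

\bibitem{bl} H. Baumg\"artel and F. Lled\'o, Duality of compact groups and Hilbert $C^*$-systems for $C^*$-algebras with a nontrivial center, {\it Internat. J. Math.} 15 (2004), 759--812.

\bibitem{bdv} B. Bekka, P. de la Harpe and A. Valette, {\it Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{bru} F. Bruhat, Sur les repr\'esentations induites des groupes de Lie, {\it Bull. Soc. Math. France} 84 (1956), 97--205.

\bibitem{chi} A. Chirvasitu, Chain-center duality for locally compact groups, arXiv:2109.08116.

\bibitem{chi-rel} A. Chirvasitu, Normal subgroups and relative centers of linearly reductive quantum groups, arXiv:2110.08804.

\bibitem{dix} J. Dixmier, {\it $C^*$-algebras}, North-Holland, 1977.

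\bibitem{helg-dual} S. Helgason, A duality for symmetric spaces with applications to group representations, {\it Adv. Math.} 5 (1970), 1--154.

\bibitem{helg} S. Helgason, {\it Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{knp} A. W. Knapp, {\it Lie groups beyond an introduction}, second edition, Birkh\"auser, 2002.

\bibitem{kos} B. Kostant, On the existence and irreducibility of certain series of representations, {\it Bull. Amer. Math. Soc.} 75 (1969), 627--642.

\bibitem{mart} R. P. Martin, On the decomposition of tensor products of principal series representations for real-rank one semisimple groups, {\it Trans. Amer. Math. Soc.} 201 (1975), 177--211.

\bibitem{mz} D. Montgomery and L. Zippin, {\it Topological transformation groups}, Interscience, 1955.

\bibitem{mug} M. M\"uger, On the center of a compact group, {\it Int. Math. Res. Not.} 2004, no. 51, 2751--2756.

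\bibitem{ped} G. K. Pedersen, {\it $C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\end{thebibliography}

\end{document}
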